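\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[The Carlet conjecture and the inverse function]
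{The Carlet conjecture and the sum-free orders of the inverse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on a finite field is $k$th order sum-free if its values have
nonzero sum on every $k$-dimensional affine subspace. The Carlet
conjecture states that the multiplicative inverse function of $\F_{2^n}$
lacks this property whenever $3\leq k\leq n-3$. Equivalently, a certain
linear section of a Grassmannian has a rational point. For composite $n$,
the conjecture is known by work of Carlet, Hou, Zhao and others.

We prove the conjecture for all $n$. More generally, we determine all
$q$, $n$ and $k$ for which the $q$-ary inverse function of $\F_{q^n}$ is
$k$th order sum-free. We first lift Frobenius to the minimal graded free
resolution of the Pl\"ucker ring and evaluate the term of largest shift.
This gives the number of zero-sum subspaces modulo the characteristic.
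We then lift isomorphisms of Frobenius modules to their free resolutions
and compare traces. The result is an exact second moment, which shows
that every field element occurs as a sum as soon as $n\geq12$ and
$3\leq k\leq n-3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\F=\F_q$ have characteristic $p$, let $n\geq2$, and put
$\LL=\F_{q^n}$. Subspaces of $\LL$ and their dimensions are taken over
$\F$. A function $G:\LL\to\LL$ is \textbf{$k$th order sum-free} if
\[
 \sum_{x\in X}G(x)\neq0
\]
for every affine subspace $X\subseteq\LL$ of dimension $k$. Carlet
\cite{CarletTwo} introduced this notion for $q=2$, in connection with
integral attacks on block ciphers. For $q=k=2$ it is the almost perfect
nonlinear (APN) property.

The \textbf{$q$-ary inverse function} is given by
\[
 \inv(0)=0,\qquad \inv(x)=x^{-(q-1)}\quad(x\neq0).
\]
For $q=2$ it is the usual multiplicative inverse, on which the S-box of
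the AES is based. The definition for general $q$ is due to Ebeling, Hou,
Rydell and Zhao \cite{EHRZ}. The binary inverse function is sum-free of
orders $1$ and $n-1$, and also of orders $2$ and $n-2$ when $n$ is odd.
Carlet conjectured that there are no other orders; see
\cite{CarletSubspaces,CarletHou,EHRZ}.

\begin{conjecture}\label{conj:carlet}
Let $3\leq k\leq n-3$. Then the multiplicative inverse function of
$\F_{2^n}$ is not $k$th order sum-free.
\end{conjecture}

Only linear subspaces matter here (Lemma~\ref{lem:sums}). For a linear
subspace $U\subseteq\LL$ and for $b\in\LL$, set
\[
 s(U)=\sum_{u\in U}\inv(u),\qquad
 N_k(b)=\bigl|\{U:\dim U=k,\ s(U)=b\}\bigr|.
\]
The problem is to decide when $N_k(0)>0$.

The question can also be phrased in terms of rank-metric codes. A
$k$-dimensional $\LL$-space of $\F$-linear maps $\LL\to\LL$ is a
\textbf{maximum rank distance (MRD) code} if each of its nonzero elements
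has kernel of dimension less than $k$. The function $\inv$ is $k$th order
sum-free exactly when
\begin{equation}\label{eq:code}
 \cC_{n,k}=\bigl\langle x,x^q,\ldots,x^{q^{k-2}},x^{q^k}\bigr\rangle_{\LL}
\end{equation}
is an MRD code (Lemma~\ref{lem:mrd}).

Carlet \cite{CarletSubspaces} proved Conjecture~\ref{conj:carlet} for
$k\in\{3,n-3\}$ and for $\gcd(k,n)>1$. Carlet and Hou \cite{CarletHou}
proved it for even $n$, and also for $k$ up to roughly $n/10$ by means of
the Lang--Weil bound. Hou and Zhao enlarged the latter range
\cite{HouZhaoIrreducible} and, following partial results in \cite{EHRZ},
settled all composite $n$ \cite{HouZhaoComposite}. To our knowledge, the
conjecture has remained open for prime $n$, in particular for $k$ near
$n/2$, where the varieties used in these papers have too large a degree
for the Lang--Weil bound.

For $q>2$ there are exceptions. Csajb\'ok, Marino, Polverino and Zhou
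\cite{CMPZ} decided when $\cC_{n,k}$ is MRD for $k=3$ and for $n\leq9$.
They found that $\cC_{7,3}$ is MRD for odd $q$, and that $\cC_{8,3}$ is
MRD for $q\equiv1\pmod3$.

\textbf{Our contribution.}
We prove Conjecture~\ref{conj:carlet}, and we show that over an arbitrary
finite field these two families are the only exceptions.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq n-1$ and put $k_0=\min\{k,n-k\}$. The $q$-ary inverse
function of $\F_{q^n}$ is $k$th order sum-free if and only if one of the
following holds:
\begin{enumerate}
\item $k_0=1$;
\item $k_0=2$ and $n$ is odd;
\item $k_0=3$, $n=7$ and $q$ is odd;
\item $k_0=3$, $n=8$ and $q\equiv1\pmod3$.
\end{enumerate}
Moreover, for every $b\in\LL$,
\begin{equation}\label{eq:main-estimate}
 \left|N_k(b)-q^{-n}\qbin nk_q\right|
 <\left(1+\frac1q\right)q^{k_0(n-k_0+1)/2}.
\end{equation}
If $n\geq12$ and $k_0\geq3$, then $N_k(b)>0$ for every $b\in\LL$.
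\end{theorem}

Here $\qbin nk_q$ is the number of $k$-dimensional subspaces of $\LL$.
Cases (3) and (4) do not occur for $q=2$, so
Conjecture~\ref{conj:carlet} follows.

We now outline the proof. Its first part, a congruence, uses the method by which
Santonastaso \cite{Santonastaso} proved the Cooperstein conjecture. One
lifts Frobenius to a minimal graded free resolution, and the alternating
sum of the traces is a polynomial indicator whose degree is governed by
the largest shift. For the Pl\"ucker ring, this method shows that any
$n-1$ hyperplanes have a common rational point on the Grassmannian. The
equation $s(U)=0$ amounts to $n$ hyperplanes, one too many. In this
critical case exactly one term of the resolution survives the summation.
We evaluate it in Theorem~\ref{thm:congruence}, which for $q=2$ reads
\begin{equation}\label{eq:intro-parity}
 N_k(0)\equiv1+\binom{n-2}{k-1}\pmod2.
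\end{equation}
This proves Conjecture~\ref{conj:carlet} whenever the binomial
coefficient is even, but says nothing about existence when it is odd.

To reach all parameters, we use a second moment argument over a skew
polynomial ring. Up to
sign, $s(U)$ is the trace of a matrix of Frobenius on a cyclic module. An
isomorphism between two cyclic modules lifts to their free resolutions,
and the lift relates their traces to those of two smaller modules. This
gives a recursion for the second moment of a family of character sums,
which we solve exactly (Theorem~\ref{thm:moment}). The estimate
\eqref{eq:main-estimate} follows, and it leaves eight pairs $(n,k_0)$
with $k_0\geq3$. For $q=2$ we treat them by hand, with the help of
\eqref{eq:intro-parity}. For $q>2$ we rely on \cite{CMPZ} for five of
them.

\section{Preliminaries}\label{sec:prelim}

We collect the facts on skew polynomials that we need and express the
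sums $s(U)$ in terms of them. The material of this section is essentially
known; see \cite{Ore,GowQuinlan,CarletSubspaces,EHRZ}.

\subsection{Skew polynomials and cyclic modules}

Let $\theta$ be a generator of $\operatorname{Gal}(\LL/\F)$. The
\textbf{skew polynomial ring} $R=\LL[\tau;\theta]$ consists of the
polynomials $\sum_i a_i\tau^i$ over $\LL$, with the rule
$\tau\lambda=\theta(\lambda)\tau$. It is a domain with a right division
algorithm, and $\tau^n$ is central. All $R$-modules are left modules. The
field $\LL$ is an $R$-module on which $\tau$ acts as $\theta$. We write
$\ker f$ for the kernel of $f\in R$ on $\LL$. Then
\begin{equation}\label{eq:kernel}
 \dim\ker f\leq\deg f\qquad(f\neq0);
\end{equation}
see \cite{GowQuinlan}.

Let $\cP_k$ be the set of monic elements of $R$ of degree $k$. For
$k\geq1$ and $f\in\cP_k$, define $\alpha(f)$ by
\[
 f=\tau^k+\alpha(f)\tau^{k-1}+\cdots,
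\]
and set $\alpha(1)=0$. For $f\in\cP_k$ and $g\in\cP_d$ we have
\begin{equation}\label{eq:additivity}
 \alpha(fg)=\alpha(f)+\theta^k(\alpha(g)).
\end{equation}
The \textbf{cyclic module} $E_f=R/Rf$ has the $\LL$-basis
$1,\tau,\ldots,\tau^{k-1}$. In this basis, the matrix of the semilinear
map $\tau$ has trace $-\alpha(f)$.

Every $k$-dimensional subspace $U\subseteq\LL$ is the kernel of some
$f_U\in\cP_k$, its \textbf{subspace polynomial}. Indeed, if $v\notin U$
and $w=f_U(v)$, then $(\tau-\theta(w)/w)f_U$ has kernel $U+\F v$. By
\eqref{eq:kernel} and right division, the elements of $R$ vanishing on
$U$ form the left ideal $Rf_U$. In particular, $f_U$ is unique.

\begin{lemma}\label{lem:split}
For $f\in\cP_k$, the following are equivalent:
\begin{enumerate}
\item $f$ is a subspace polynomial;
\item $\tau^n-1\in Rf$;
\item $E_f\cong\LL^k$ as $R$-modules.
\end{enumerate}
Moreover, $\Aut_R(\LL^k)\cong\GL_k(\F)$.
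\end{lemma}

\begin{proof}
Since $\tau^n-1$ vanishes on $\LL$, (1) implies (2). If $\tau^n-1=gf$,
then $n\leq\dim\ker g+\dim\ker f$, and \eqref{eq:kernel} forces
$\dim\ker f=k$. Thus (2) implies (1).

If $u_1,\ldots,u_k$ is a basis of $U$, then
$g\mapsto(g(u_1),\ldots,g(u_k))$ embeds $E_{f_U}$ in $\LL^k$. The two
modules have the same dimension, so (1) implies (3). Finally,
$\Hom_R(E_f,\LL)\cong\ker f$ and $\Hom_R(\LL,\LL)=\F$. This shows that
(3) implies (1), and it gives the last assertion.
\end{proof}

For $b\in\LL$, put
\[
 Z_k(b)=\bigl|\{U:\dim U=k,\ \alpha(f_U)=b\}\bigr|.
\]

\begin{lemma}\label{lem:duality}
For $1\leq k\leq n-1$ and $b\in\LL$, we have
$Z_k(b)=Z_{n-k}\bigl(-\theta^{n-k}(b)\bigr)$.
\end{lemma}

\begin{proof}
If $gf=\tau^n-1$, then also $fg=\tau^n-1$, because $\tau^n-1$ is central
and $R$ is a domain. By Lemma~\ref{lem:split}, the map $f\mapsto g$ is
therefore a bijection between the subspace polynomials of degrees $k$ and
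$n-k$. Equation~\eqref{eq:additivity} gives
$\alpha(g)+\theta^{n-k}(\alpha(f))=0$.
\end{proof}

\subsection{Sums of inverses}

In this subsection, $1\leq k\leq n-1$ and $\theta$ is the inverse of the
automorphism $x\mapsto x^q$.

\begin{lemma}\label{lem:sums}
We have $N_k(b)=Z_k(b)$ for all $b\in\LL$. The function $\inv$ is $k$th
order sum-free if and only if $N_k(0)=0$. If $\gcd(k,n)>1$, then
$N_k(0)>0$.
\end{lemma}

\begin{proof}
For a subspace $U$ of dimension $k$, the polynomial
\[
 e_U(T)=T\prod_{u\in U\setminus\{0\}}(1-T/u)
       =T+a_1T^q+\cdots+a_kT^{q^k}
\]
is $\F$-linear and has derivative $1$. Hence
$1/e_U(T)=\sum_{u\in U}1/(T-u)$. Comparing the coefficients of $T^{q-2}$
in the Laurent expansions at $0$, we find $s(U)=a_1$. The element
$\tau^k+a_1\tau^{k-1}+\cdots+a_k$ acts on $\LL$ as $e_U\circ\theta^k$, so
it is the subspace polynomial of $\theta^{-k}(U)$. This proves that
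$N_k(b)=Z_k(b)$.

For $x\notin U$, we compare the coefficients of $T^{q-2}$ in
\[
 \frac1{e_U(x)-e_U(T)}=\sum_{u\in U}\frac1{x+u-T}
\]
and obtain $\sum_{u\in U}\inv(x+u)=e_U(x)^{-(q-1)}\neq0$. This gives the
second assertion.

If $d=\gcd(k,n)>1$, choose $U$ to be a vector space over $\F_{q^d}$. Then
$e_U$ is an $\F_{q^d}$-linear polynomial, and so $a_1=0$.
\end{proof}

\begin{lemma}\label{lem:mrd}
The code $\cC_{n,k}$ in \eqref{eq:code} is MRD if and only if $N_k(0)=0$.
\end{lemma}

\begin{proof}
Taking adjoints with respect to the form $\Tr_{\LL/\F}(xy)$ preserves
rank and maps $\cC_{n,k}$ onto
$\langle1,\tau,\ldots,\tau^{k-2},\tau^k\rangle_{\LL}$. By
\eqref{eq:kernel}, the nonzero elements of this space with kernel of
dimension at least $k$ are the scalar multiples of those $f_U\in\cP_k$
for which $\alpha(f_U)=0$.
\end{proof}

\section{The term of largest shift for a Pl\"ucker ring}\label{sec:shift}

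In this section, $\theta$ is any generator, $2\leq k\leq n-2$, and
$\ell=n-k$. We determine $Z_k(0)$ modulo $p$.

\subsection{Polynomial indicators in the critical degree}

Put $M=\binom nk$ and $S=\F[z_1,\ldots,z_M]$. Fix an $\F$-basis of $\LL$.
The \textbf{Pl\"ucker ring} $A=S/I$ is the homogeneous coordinate ring of
the Grassmannian of $k$-dimensional subspaces of $\LL$. Let
\[
 0\longrightarrow P_r\longrightarrow\cdots\longrightarrow P_0=S
 \longrightarrow A\longrightarrow0
\]
be its minimal graded free resolution. The ring $A$ is Gorenstein
\cite{BrunsVetter}, with $a$-invariant $-n$ \cite{BrunsHerzog}. Hence
$P_r=S(-(M-n))$. Since the resolution is self-dual, all other shifts are
smaller than $M-n$.

An additive map $F$ of $S$-modules is \textbf{$q$-linear} if
$F(gv)=g^qF(v)$ for $g\in S$. We use the following result, which holds
for every proper homogeneous ideal $I$.

\begin{theorem}[{\cite[Theorem~4.6 and its proof]{Santonastaso}}]
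\label{thm:indicator}
The $q$th power map of $A$ lifts to $q$-linear maps $F_i:P_i\to P_i$ that
commute with the differentials and multiply degrees by $q$. If $B_i$ is
the matrix of $F_i$ in a homogeneous basis, then the polynomial
\[
 \Theta=\sum_{i=0}^r(-1)^i\tr B_i
\]
equals $1$ at the zeros of $I$ in $\F^M$ and $0$ at all other points of
$\F^M$.
\end{theorem}

The diagonal entry of $B_i$ belonging to a shift $a$ is homogeneous of
degree $(q-1)a$. Let $u$ be the single entry of $B_r$. Then
$\Theta-(-1)^ru$ has degree less than $(q-1)(M-n)$. For a form $H$ of
degree $(q-1)n$, denote by $\Lambda(H)$ the coefficient of
$(z_1\cdots z_M)^{q-1}$ in $uH$.

\begin{proposition}\label{prop:critical}
Let $h\in S$ be a form of degree $n$, and let $\nu(h)$ be the number of
$\F$-points of the Grassmannian at which $h$ does not vanish. Then
\[
 \nu(h)\,1_{\F}=(-1)^{M+r+1}\Lambda(h^{q-1}).
\]
\end{proposition}

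\begin{proof}
The sum of $\Theta h^{q-1}$ over $\F^M$ is $(q-1)\nu(h)1_{\F}$. A
monomial has nonzero sum over $\F^M$ only if each of its $M$ exponents is
a positive multiple of $q-1$. Since $\Theta h^{q-1}$ has degree at most
$(q-1)M$, only $(z_1\cdots z_M)^{q-1}$ contributes. Its sum is $(-1)^M$,
and its coefficient is $(-1)^r\Lambda(h^{q-1})$.
\end{proof}

We shall evaluate $\Lambda$ without computing $u$. Let $\overline\F$ be
an algebraic closure of $\LL$, and let $\overline S$ and $\overline A$ be
obtained by extending scalars to $\overline\F$. An additive endomorphism
$\kappa$ of a commutative ring is \textbf{$q^{-1}$-linear} if
$\kappa(g^qv)=g\kappa(v)$ for all $g,v$. It is a \textbf{generator} if
every $q^{-1}$-linear endomorphism has the form $v\mapsto\kappa(gv)$.

\begin{lemma}\label{lem:generator}
The ring $\overline A$ has a generator $\kappa$ such that, for every form
$H$ of degree $(q-1)n$, the element $\kappa(H)$ is a constant and
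$\kappa(H)^q=\Lambda(H)$.
\end{lemma}

\begin{proof}
Let $I^{[q]}$ be the ideal generated by the $q$th powers of the elements
of $I$. Frobenius is flat on $S$, so the Frobenius pullback of
$P_\bullet$ is a minimal free resolution of $S/I^{[q]}$. This ring is
therefore Gorenstein of codimension $r$. The matrices $B_i$ define a map
from this resolution to $P_\bullet$ which lifts $S/I^{[q]}\to S/I$. Hence
the induced map
\[
 S/I\cong\Ext^r_S(S/I,S)\longrightarrow
 \Ext^r_S(S/I^{[q]},S)\cong S/I^{[q]}
\]
is multiplication by $u$. On finitely generated $S/I^{[q]}$-modules, the
functor $\Ext^r_S(-,S)$ agrees with $\Hom(-,S/I^{[q]})$. The image of the
displayed map is thus $(I^{[q]}:I)/I^{[q]}$, and so $u$ generates this
module. The same holds over $\overline\F$.

Let $\Phi$ be the $q^{-1}$-linear endomorphism of $\overline S$ that
sends $z^{q\beta}(z_1\cdots z_M)^{q-1}$ to $z^\beta$ and all other
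monomials to $0$. By Fedder's lemma \cite[Lemma~1.6]{Fedder}, the
$q^{-1}$-linear endomorphisms of $\overline A$ are exactly the maps
induced by $v\mapsto\Phi(gv)$ with $g\in(I^{[q]}:I)\overline S$. We may
therefore take $\kappa(v)=\Phi(uv)$. The last assertion holds because
$uH$ is homogeneous of degree $(q-1)M$.
\end{proof}

\subsection{Application to subspace polynomials}

Write $[a,b]=\{a,a+1,\ldots,b\}$. For a $k$-subset $J\subseteq[1,n]$ and
vectors $v_1,\ldots,v_k\in\LL$, the determinant
\[
 \Delta_J=\det\bigl(\theta^{j-1}(v_i)\bigr)_{1\leq i\leq k,\ j\in J}
\]
is a linear form over $\LL$ in the Pl\"ucker coordinates of
$v_1\wedge\cdots\wedge v_k$. The maps $1,\theta,\ldots,\theta^{n-1}$ are
linearly independent over $\LL$. Hence the $\Delta_J$ are the Pl\"ucker
coordinates with respect to another basis of
$\LL\otimes_\F\overline\F$.

For $0\leq m\leq n-1$, with indices taken modulo $n$, put
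\[
 K_m=[m+1,m+k],\qquad J_m=[m+1,m+k-1]\cup\{m+k+1\}.
\]
Let $h_0$ and $h_1$ be the products of the $n$ Galois conjugates of
$\Delta_{K_0}$ and $\Delta_{J_0}$, respectively. These are forms of
degree $n$ over $\F$, and
\[
 h_0=\pm\prod_{m=0}^{n-1}\Delta_{K_m},\qquad
 h_1=\pm\prod_{m=0}^{n-1}\Delta_{J_m}.
\]
By \eqref{eq:kernel}, the form $\Delta_{K_0}$ does not vanish at any
subspace $U$. Cramer's rule gives
$\alpha(f_U)=-\Delta_{J_0}(U)/\Delta_{K_0}(U)$. Therefore
\begin{equation}\label{eq:nu}
 \nu(h_0)=\qbin nk_q\equiv1\pmod p,\qquad
 \nu(h_1)=\qbin nk_q-Z_k(0).
\end{equation}

For $1\leq i\leq k+1$ and $0\leq j\leq\ell$, put
$t_{i,j}=\Delta_{[1,i-1]\cup[i+j,k+j]}$. If $i=k+1$ or $j=0$, then
$t_{i,j}$ equals $t_0:=\Delta_{[1,k]}$. Define
\[
 y_{i,j}=\frac{t_{i,j}}{t_{i+1,j-1}}
 \qquad(1\leq i\leq k,\ 1\leq j\leq\ell)
\]
and
\begin{equation}\label{eq:Psi}
 \Psi=\frac{y_{k,1}}{y_{1,\ell}}\;
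 \prod_{j=1}^{\ell-1}\left(\sum_{i=1}^k\frac{y_{i,j+1}}{y_{i,j}}\right)
 \prod_{i=1}^{k-1}\left(\sum_{j=1}^{\ell}\frac{y_{i,j}}{y_{i+1,j}}\right).
\end{equation}
The ratios $\Delta_{J_m}/\Delta_{K_m}$ are the summands of the
superpotential of Marsh and Rietsch \cite{MarshRietsch}, who identified
it in these coordinates with the Laurent polynomial of \cite{EHX}. We
include the short computation.

\begin{lemma}\label{lem:chart}
The ring $A'$ obtained from $\overline A$ by inverting all $t_{i,j}$ is
the Laurent polynomial ring over $\overline\F$ in $t_0$ and the
$y_{i,j}$. The element $h_0$ is a unit of $A'$, and $h_1/h_0=\pm\Psi$.
\end{lemma}

\begin{proof}
Represent the points with $t_0\neq0$ by matrices $(\mathrm{Id}_k\mid X)$,
where $X=(x_{i,j})$ has size $k\times\ell$. Then
$\overline A[t_0^{-1}]=\overline\F[t_0^{\pm1}][x_{i,j}]$. Up to sign,
$t_{i,j}/t_0$ is the largest minor of $X$ on consecutive rows and columns
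whose upper right entry is $x_{i,j}$. It equals
$\pm x_{i,j}t_{i+1,j-1}/t_0$ plus a polynomial in the other $x_{i',j'}$
with $i'\geq i$ and $j'\leq j$. By induction, each $x_{i,j}$ is a Laurent
polynomial in the ratios $t_{i',j'}/t_0$, and these are monomials in the
$y_{i',j'}$. As $A'$ has dimension $k\ell+1$, the first assertion
follows. Moreover, $\Delta_{K_j}=t_{1,j}$ for $0\leq j\leq\ell$ and
$\Delta_{K_{\ell+i}}=t_{i+1,\ell}$ for $1\leq i<k$. So $h_0$ is a unit.

The definitions give $\Delta_{J_0}/\Delta_{K_0}=y_{k,1}$ and
$\Delta_{J_\ell}/\Delta_{K_\ell}=1/y_{1,\ell}$. For the other ratios we
use the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
 \Delta_{Tac}\Delta_{Tbd}
 =\Delta_{Tab}\Delta_{Tcd}+\Delta_{Tad}\Delta_{Tbc},
\end{equation}
where $|T|=k-2$, the indices $a<b<c<d$ lie outside $T$, and
$Tab=T\cup\{a,b\}$.

Fix $1\leq j<\ell$, and put
$t'_i=\Delta_{[1,i-1]\cup[i+j,k+j-1]\cup\{k+j+1\}}$ for $1\leq i\leq k$.
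Then $t'_1=\Delta_{J_j}$ and $t'_k/t_{k,j}=y_{k,j+1}/y_{k,j}$. For $i<k$,
apply \eqref{eq:plucker} with $T=[1,i-1]\cup[i+j+1,k+j-1]$ and
$(a,b,c,d)=(i,i+j,k+j,k+j+1)$. This yields
\[
 \frac{t'_i}{t_{i,j}}-\frac{t'_{i+1}}{t_{i+1,j}}
 =\frac{t_{i+1,j-1}\,t_{i,j+1}}{t_{i,j}\,t_{i+1,j}}
 =\frac{y_{i,j+1}}{y_{i,j}}.
\]
Hence $\Delta_{J_j}/\Delta_{K_j}=\sum_{i=1}^k y_{i,j+1}/y_{i,j}$.

Now fix $1\leq i<k$, and put
$t''_j=\Delta_{[1,i-1]\cup\{i+1\}\cup[i+j+1,k+j]}$ for
$1\leq j\leq\ell$. Then $t''_\ell=\Delta_{J_{\ell+i}}$ and
$t''_1/t_{i+1,1}=y_{i,1}/y_{i+1,1}$. For $j\geq2$, apply
\eqref{eq:plucker} with the same $T$ and $(a,b,c,d)=(i,i+1,i+j,k+j)$.
This yields
\[
 \frac{t''_j}{t_{i+1,j}}-\frac{t''_{j-1}}{t_{i+1,j-1}}
 =\frac{t_{i+2,j-1}\,t_{i,j}}{t_{i+1,j}\,t_{i+1,j-1}}
 =\frac{y_{i,j}}{y_{i+1,j}}.
\]
Hence
$\Delta_{J_{\ell+i}}/\Delta_{K_{\ell+i}}=\sum_{j=1}^\ell y_{i,j}/y_{i+1,j}$.
The product of the $n$ ratios is $\Psi$.
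\end{proof}

We write $\CT$ for the constant term of a Laurent polynomial.

\begin{theorem}\label{thm:congruence}
We have $Z_k(0)\equiv1-\CT(\Psi^{q-1})\pmod p$. For $q=2$,
\[
 Z_k(0)\equiv1+\binom{n-2}{k-1}\pmod2.
\]
\end{theorem}

\begin{proof}
Let $\kappa_0$ be the $q^{-1}$-linear endomorphism of $A'$ that sends a
Laurent monomial to its $q$th root if all exponents are divisible by $q$,
and to $0$ otherwise. It is a generator. The map $\kappa$ of
Lemma~\ref{lem:generator} localizes to a generator on $A'$, and $h_0$ is
a unit. Consequently there is a unit $\gamma\in A'$ such that
\[
 \kappa(h_0^{q-1}v)=\kappa_0(\gamma v)\qquad(v\in A').
\]
By Proposition~\ref{prop:critical} and \eqref{eq:nu}, we have
$\Lambda(h_0^{q-1})\neq0$. Taking $v=1$, we see that $\kappa_0(\gamma)$
is a nonzero constant. Every unit of $A'$ is a scalar multiple of a
monomial, so $\gamma$ is a constant, equal to $\Lambda(h_0^{q-1})$.

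Next take $v=(h_1/h_0)^{q-1}=\Psi^{q-1}$. Comparing constant terms and
raising to the $q$th power, we get
\[
 \Lambda(h_1^{q-1})=\Lambda(h_0^{q-1})\CT(\Psi^{q-1}).
\]
Proposition~\ref{prop:critical} turns this into
$\nu(h_1)\equiv\nu(h_0)\CT(\Psi^{q-1})\pmod p$. The first assertion now
follows from \eqref{eq:nu}.

To compute $\CT(\Psi)$, consider the $k\times\ell$ grid with arrows
$(i,j)\to(i,j+1)$ and $(i+1,j)\to(i,j)$. A term in the expansion of
\eqref{eq:Psi} selects one arrow between each pair of adjacent columns
and one between each pair of adjacent rows. The term is constant exactly
when these arrows form a flow of value $1$ from $(k,1)$ to $(1,\ell)$.
The grid has no directed cycles, so such a flow is a path. Every such
path arises in this way, and there are $\binom{k+\ell-2}{k-1}$ of them.
\end{proof}

\begin{remark}
By Lucas' theorem, $\binom{n-2}{k-1}$ is odd only if every binary digit
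of $k-1$ is at most the corresponding digit of $n-2$. For all other pairs
$(n,k)$, Theorem~\ref{thm:congruence} already proves
Conjecture~\ref{conj:carlet}.
\end{remark}

\section{Traces on cyclic modules and a second moment}\label{sec:moment}

Let $\theta$ again be any generator, and put $Q=q^n$. Fix a nontrivial
additive character $\psi$ of $\F$. For $c\in\LL^*$, set
$\chi_c(x)=\psi(\Tr_{\LL/\F}(cx))$. For an $R$-module $E$ of dimension
$k$ over $\LL$, define
\[
 T_c(E)=\sum_{f\in\cP_k,\ E_f\cong E}\chi_c(\alpha(f)).
\]
By Lemma~\ref{lem:split}, the sums relevant to our problem are the
$T_c(\LL^k)$. We bound them by placing them in a sum of squares that can
be evaluated, an idea that goes back to Rankin \cite{Rankin}.

\subsection{Lifting isomorphisms to free resolutions}

Let $\mathcal I_k$ be the set of triples $(f,f',\varphi)$ in which
$f,f'\in\cP_k$ and $\varphi:E_f\to E_{f'}$ is an isomorphism of
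$R$-modules. The set $\mathcal I_0$ has one element.

The module $E_f$ has the free resolution $0\to R\to R\to E_f\to0$, whose
first map is right multiplication by $f$. A lift of $\varphi$ to these
resolutions is a pair $g,g'\in R$ with $\varphi(1)=g+Rf'$ and $fg=g'f'$.
This relation is symmetric in the two pairs, as is classical in the
theory of similar polynomials \cite{Ore,Cohn}. We need a counting version
of the symmetry that keeps track of traces.

\begin{proposition}\label{prop:lift}
Let $k\geq1$. The triples $(f,f',\varphi)\in\mathcal I_k$ correspond
bijectively to the choices of
\[
 0\leq d<k,\qquad \lambda\in\LL^*,\qquad
 (g_0',g_0,\varphi')\in\mathcal I_d,\qquad w\in\cP_{k-d}.
\]
Under this correspondence, with
$\mu=\theta^k(\lambda)/\theta^{k-1}(\lambda)$, we have
\begin{align}
 \alpha(f')&=\alpha(w)+\theta^{k-d}(\alpha(g_0)),\label{eq:trace1}\\
 \alpha(f)&=\mu\bigl(\theta^d(\alpha(f'))+\alpha(g_0')
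                    -\theta^k(\alpha(g_0))\bigr).\label{eq:trace2}
\end{align}
\end{proposition}

\begin{proof}
A homomorphism $E_f\to E_{f'}$ is right multiplication by a unique $g$
with $\deg g<k$ and $fg\in Rf'$. The two modules have equal dimension, so
it is an isomorphism if and only if $Rg+Rf'=R$. Thus $\mathcal I_k$ is in
bijection with the set of quadruples $(f,f',g,g')$ such that
\begin{equation}\label{eq:quadruple}
 f,f'\in\cP_k,\qquad \deg g<k,\qquad fg=g'f',\qquad Rg+Rf'=R.
\end{equation}

Since $k\geq1$, such a quadruple has $g\neq0$. Let $d$ be the degree of
$g$ and $\lambda$ its leading coefficient. Comparing leading terms gives
\begin{equation}\label{eq:normalize}
 g=\lambda g_0,\qquad g'=\theta^k(\lambda)g_0',
 \qquad g_0,g_0'\in\cP_d.
\end{equation}
By \eqref{eq:quadruple}, right multiplication by $f'$ induces a
surjection $\varphi':E_{g_0'}\to E_{g_0}$, which is an isomorphism by
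dimension. Let $\rho$ be the representative of $\varphi'(1)$ of degree
less than $d$, with $\rho=0$ if $d=0$. Then
\begin{equation}\label{eq:division}
 f'=wg_0+\rho
\end{equation}
for a unique $w\in\cP_{k-d}$.

Conversely, given $d$, $\lambda$, $(g_0',g_0,\varphi')$ and $w$, define
$g$, $g'$ and $f'$ by \eqref{eq:normalize} and \eqref{eq:division}. As
$\varphi'$ is well defined and surjective, we have $g'f'\in Rg$ and
$Rg+Rf'=R$. So $g'f'=fg$ for a unique $f$, and leading terms show that
$f\in\cP_k$. The two constructions are mutually inverse.

Since $\deg\rho<k-1$, equation \eqref{eq:trace1} follows from
\eqref{eq:division} and \eqref{eq:additivity}. Finally, the coefficients
of $\tau^{k+d-1}$ in $fg=g'f'$ give
\[
 \alpha(f)\theta^{k-1}(\lambda)+\theta^k(\lambda)\theta^k(\alpha(g_0))
 =\theta^k(\lambda)\bigl(\alpha(g_0')+\theta^d(\alpha(f'))\bigr),
\]
which is \eqref{eq:trace2}.
\end{proof}

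\subsection{The second moment}

\begin{lemma}\label{lem:norm}
The sum $T_c(E)$ depends on $c$ only through its norm to $\F$. In
particular, $T_{\theta(c)}(E)=T_c(E)$.
\end{lemma}

\begin{proof}
For $\lambda\in\LL^*$, the map
$f\mapsto\widetilde f=\theta^k(\lambda)^{-1}f\lambda$ permutes $\cP_k$.
Right multiplication by $\lambda$ induces an isomorphism
$E_f\to E_{\widetilde f}$, and
$\alpha(\widetilde f)=\alpha(f)\theta^{k-1}(\lambda)/\theta^k(\lambda)$.
By Hilbert's Theorem~90, the last factor takes every value of norm $1$.
\end{proof}

\begin{theorem}\label{thm:moment}
For $k\geq1$ and $c\in\LL^*$,
\[
 \sum_E|\Aut_R(E)|\,|T_c(E)|^2=(q-1)q^{k-1}Q^k,
\]
where $E$ runs through the isomorphism classes of $R$-modules of
dimension $k$ over $\LL$.
\end{theorem}

\begin{proof}
Denote the left-hand side by $V_k$, for all $k\geq0$. Then $V_0=1$. Two
modules isomorphic to $E$ are related by exactly $|\Aut_R(E)|$
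isomorphisms. By Lemma~\ref{lem:norm}, it follows that
\begin{equation}\label{eq:V}
 V_k=\sum_{(f,f',\varphi)\in\mathcal I_k}
 \chi_{c_1}(\alpha(f))\,\overline{\chi_{c_2}(\alpha(f'))}
\end{equation}
for any two Galois conjugates $c_1,c_2$ of $c$.

Let $k\geq1$, take $c_1=c_2=c$, and parametrize $\mathcal I_k$ by
Proposition~\ref{prop:lift}. The field trace is invariant under $\theta$.
By \eqref{eq:trace2}, the summand in \eqref{eq:V} therefore equals
\[
 \psi\Bigl(\Tr_{\LL/\F}\bigl((c\mu-\theta^d(c))\,
        \theta^d(\alpha(f'))\bigr)\Bigr)\;
 \chi_{c\mu}\bigl(\alpha(g_0')-\theta^k(\alpha(g_0))\bigr).
\]
We sum first over $w$, which affects only the first factor. Since $d<k$,
equation \eqref{eq:trace1} shows that $\alpha(f')$ takes every value in
$\LL$ equally often. The first factor therefore sums to $Q^{k-d}$ if
$c\mu=\theta^d(c)$, and to $0$ otherwise.

The element $\theta^d(c)/c$ has norm $1$, so exactly $q-1$ values of
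$\lambda$ satisfy $c\mu=\theta^d(c)$. For each of them, the second factor
is
\[
 \chi_{\theta^d(c)}(\alpha(g_0'))\,
 \overline{\chi_{\theta^{d-k}(c)}(\alpha(g_0))}.
\]
By \eqref{eq:V}, its sum over $\mathcal I_d$ is $V_d$. We conclude that
\[
 \frac{V_k}{Q^k}=(q-1)\sum_{d=0}^{k-1}\frac{V_d}{Q^d}\qquad(k\geq1).
\]
Induction gives $\sum_{d=0}^{k-1}V_d/Q^d=q^{k-1}$, and the theorem
follows.
\end{proof}

\section{The sum-free orders of the inverse function}\label{sec:main}

We first deduce that the coefficients $\alpha(f_U)$ are evenly
distributed, and then deal with the few parameters for which the estimate
is too weak.

\subsection{Subspaces with a prescribed coefficient}

\begin{theorem}\label{thm:count}
Let $\theta$ be any generator, let $1\leq k\leq n-1$, and let $b\in\LL$.
Then
\begin{equation}\label{eq:count}
 \left|Z_k(b)-q^{-n}\qbin nk_q\right|
 <\left(\frac{(q-1)q^{k-1}q^{nk}}{|\GL_k(\F)|}\right)^{1/2}
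 <\left(1+\frac1q\right)q^{k(n-k+1)/2}.
\end{equation}
In particular, $Z_k(b)>0$ whenever
\begin{equation}\label{eq:range}
 k(n-k-1)\geq2n.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} and the orthogonality of characters,
\[
 Q\,Z_k(b)=\qbin nk_q+\sum_{c\in\LL^*}\overline{\chi_c(b)}\,T_c(\LL^k).
\]
Keeping only the term $E=\LL^k$ in Theorem~\ref{thm:moment}, we get
\[
 |\GL_k(\F)|\,|T_c(\LL^k)|^2\leq(q-1)q^{k-1}Q^k.
\]
This proves the first inequality in \eqref{eq:count}. The square of the
middle term is $q^{k(n-k+1)}/\prod_{i=2}^k(1-q^{-i})$, and
\[
 \prod_{i=2}^k(1-q^{-i})\geq1-\frac1{q(q-1)}>\frac{q^2}{(q+1)^2}.
\]
The last step is equivalent to $2q^3-2q^2-3q-1>0$, which holds for
$q\geq2$. This proves the second inequality.

Finally, $\qbin nk_q\geq(1+1/q)q^{k(n-k)}$, and \eqref{eq:range} says
that $k(n-k)-n\geq k(n-k+1)/2$. Hence $Z_k(b)>0$.
\end{proof}

Condition \eqref{eq:range} is equivalent to $(k-2)n\geq k(k+1)$. For
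$k=3$ it means $n\geq12$, and for $k=4$ it means $n\geq10$. For $k\geq5$
it follows from $n\geq2k$. The only pairs with $3\leq k\leq n/2$ that
violate it are therefore
\begin{equation}\label{eq:small}
 (n,k)\in\{(6,3),(7,3),(8,3),(9,3),(10,3),(11,3),(8,4),(9,4)\}.
\end{equation}

\subsection{The remaining parameters}

From now on, $\theta$ is the inverse of $x\mapsto x^q$, so that
$N_k=Z_k$.

\begin{proposition}\label{prop:binary}
If $q=2$, then $N_k(0)>0$ for every pair in \eqref{eq:small}.
\end{proposition}

\begin{proof}
The pairs $(6,3)$, $(9,3)$ and $(8,4)$ have $\gcd(k,n)>1$, and
Lemma~\ref{lem:sums} applies.

For $(7,3)$, $(10,3)$ and $(11,3)$, the coefficient $\binom{n-2}{k-1}$ is
$10$, $28$ and $36$, respectively. So $N_k(0)$ is odd by
Theorem~\ref{thm:congruence}.

For $(8,3)$, take $\omega\in\F_4\setminus\F_2$ and
$f=\tau^3+\omega\tau+1$. Since $\theta(\omega)=\omega^2$, we have
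$f^2=\tau^6+\tau^4+\tau^2+1$, and thus $(\tau^2+1)f^2=\tau^8-1$. By
Lemma~\ref{lem:split}, $f$ is a subspace polynomial, and $\alpha(f)=0$.

For $(9,4)$, we use the first inequality in \eqref{eq:count}. The main
term is $3309747/512>6000$, while the error is less than
$(2^{39}/20160)^{1/2}<5300$.
\end{proof}

For $q>2$ we use the following known result.

\begin{theorem}[Csajb\'ok, Marino, Polverino and Zhou \cite{CMPZ}]
\label{thm:CMPZ}
For $n\geq7$, the code $\cC_{n,3}=\langle x,x^q,x^{q^3}\rangle_{\LL}$ is
MRD if and only if either $n=7$ and $q$ is odd, or $n=8$ and
$q\equiv1\pmod3$. The code
$\cC_{9,4}=\langle x,x^q,x^{q^2},x^{q^4}\rangle_{\LL}$ is not MRD for any
$q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:duality} and \ref{lem:sums}, we may assume that
$k=k_0\leq n/2$. The estimate \eqref{eq:main-estimate} is then part of
Theorem~\ref{thm:count}. So is the assertion for $n\geq12$, since all
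pairs in \eqref{eq:small} have $n\leq11$. By Lemma~\ref{lem:sums}, it
remains to decide when $N_k(0)=0$.

For $k=1$ we have $s(\F v)=-v^{-(q-1)}\neq0$, so $N_1(0)=0$.

Let $k=2$. If $n$ is even, then $N_2(0)>0$ by Lemma~\ref{lem:sums}.
Conversely, suppose that some $\tau^2+a$ has two independent roots in
$\LL$. Their ratio is fixed by $\theta^2$ and does not lie in $\F$, so
$n$ is even.

Let $k\geq3$. Theorem~\ref{thm:count} gives $N_k(0)>0$ unless $(n,k)$ is
listed in \eqref{eq:small}. For $q=2$, the listed pairs are covered by
Proposition~\ref{prop:binary}. For $q>2$, the pairs $(6,3)$, $(9,3)$ and
$(8,4)$ are covered by Lemma~\ref{lem:sums}. Among the other five,
Lemma~\ref{lem:mrd} and Theorem~\ref{thm:CMPZ} show that $N_k(0)=0$
exactly in cases (3) and (4).
\end{proof}

Taking $q=2$ proves the Carlet conjecture. This case does not use
Theorem~\ref{thm:CMPZ}.

\begin{remark}
Theorem~\ref{thm:count} and Lemma~\ref{lem:duality} also apply with
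$\theta(x)=x^q$. They show that, for $n\geq12$, $3\leq k\leq n-3$ and
every $q$, none of the codes
\[
 \bigl\langle x,x^q,\ldots,x^{q^{k-2}},\,x^{q^k}+bx^{q^{k-1}}
 \bigr\rangle_{\LL},\qquad b\in\LL,
\]
is MRD.
\end{remark}

\end{document}
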